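\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\ucal}{\mathcal U}
\newcommand{\ecal}{\mathcal E}
\newcommand{\kcal}{\mathcal K}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\title{Ergoregion instability on confined spacetimes without a horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether an ergoregion destabilizes the Klein-Gordon equation on a
stationary spacetime which has no horizon and is spatially closed, enclosed by a
reflecting wall, or asymptotically anti-de Sitter. A circular spacetime is shown
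to be mode stable for all masses if and only if it satisfies the Hawking-Reall
condition that some Killing field $\partial_t+a\partial_\phi$ is everywhere
causal. For each fixed mass, zero included, an open dense set of the rotation
laws violating this condition is exponentially unstable. In the sense of measure
the opposite is true: for all masses outside a set of finite Lebesgue measure,
every sufficiently regular solution has bounded energy for all time. The last
result also covers metrics of the type of the five-dimensional AdS geons.
\end{abstract}

\maketitle

Friedman \cite{F78} predicted, and Moschidis \cite{M18} proved under a unique
continuation hypothesis, that the energy of scalar waves is unbounded on an
asymptotically flat stationary spacetime with an ergoregion and no horizon. For
asymptotically anti-de Sitter black holes, Hawking and Reall \cite{HR00} observed
that a globally causal Killing field rules out superradiant instability. Green,
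Hollands, Ishibashi and Wald \cite{GHIW16} showed that the black hole is unstable,
in the sense of canonical energy, as soon as its horizon Killing field is
somewhere spacelike. Both instability arguments use a flux of energy with a sign,
through null infinity in the first case and through the horizon in the second.

The present article concerns the remaining case, in which there is no horizon and
the boundary is reflecting or absent, so that there is no flux at all. Whether an
ergoregion then causes instability was raised by Horowitz and Santos \cite{HS14}
in connection with AdS geons. Ishii, Murata, Santos and Way \cite{IMSW20} point
out that \cite{GHIW16} does not apply to these spacetimes. They find numerically
that many geons appear stable despite their ergoregion, but that there are narrow
windows of instability. We answer the question for scalar fields on circular
spacetimes. Instability is the rule in the sense of Baire category and the
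exception in the sense of Lebesgue measure. The second half of this answer holds
on a larger class of spacetimes, which we now define.

\subsection{Confined spacetimes}
Let $\overline\Sigma$ be a compact connected manifold of dimension $n\ge2$,
possibly with boundary, with interior $\Sigma$. Let $h$ be a smooth Riemannian
metric and $\beta$ a smooth vector field on $\overline\Sigma$. On
$M=\R\times\Sigma$ put
\begin{equation}\label{METRIC}
g=N^2\big(-dt^2+h_{ij}(dx^i-\beta^idt)(dx^j-\beta^jdt)\big).
\end{equation}
We call $(M,g)$ \emph{confined} if the following two conditions hold.
\begin{enumerate}
\item Either $N$ is smooth and positive on $\overline\Sigma$ (a closed universe
or a cavity), or $1/N$ is a boundary defining function (the anti-de Sitter case).
\item A compact connected Lie group $G$ acts on $\overline\Sigma$ preserving
$h,N,\beta$, and $\beta=\sum_if_iX_i$ with bounded coefficients $f_i$. Here the
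$X_i$ are the vector fields of a basis of the Lie algebra, orthonormal for an
invariant inner product.
\end{enumerate}
No field equation is assumed, and $\partial_t$ need not be timelike. The geon
ansatz \cite[(2.1)]{IMSW20} is of this form with $G=SU(2)$.

A confined spacetime is \emph{circular} if $G=S^1$, if the complement in $\Sigma$
of the fixed point set (the axis) is a product $Q\times S^1$, and if
\[
h=\gamma+R^2d\phi^2,\qquad \beta=\Omega\,\partial_\phi ,
\]
where $\gamma$ is a metric on $Q$ and the \emph{rotation law} $\Omega$ is a smooth
invariant function on $\overline\Sigma$. The axis has codimension at least two, so
$Q$ is connected. The Killing field $\partial_t+a\partial_\phi$ is causal where
$R|a-\Omega|\le1$. The \emph{Hawking-Reall condition} is
\begin{equation}\tag{HR}\label{HR}
R\,|a-\Omega|\le1\ \text{ on }\Sigma\quad\text{for some }a\in\R .
\end{equation}
When it fails, the ergoregion cannot be removed by passing to a rotating frame.

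\subsection{Modes and energy}
Let $H=L^2(\Sigma,d\mu)$ with $d\mu=N^{n-1}d\mathrm{Vol}_h$. For $m\ge0$ let $A_m$
be the Friedrichs operator (Dirichlet conditions) of the form
\[
q_m(u)=\int_\Sigma\big(|du|_h^2+m^2N^2|u|^2\big)\,d\mu .
\]
Averaging over $G$ gives $\int\beta f\,d\mu=0$ for $f\in C_0^\infty(\Sigma)$, so
$\beta$ preserves $d\mu$. The Klein-Gordon equation of mass $m$ is therefore
\begin{equation}\label{KG}
(\partial_t+\beta)^2u+A_mu=0 .
\end{equation}
The positive, in general not conserved, energy of the timelike field
$\partial_t+\beta$ is
\[
\ecal[u](t)=\|(\partial_t+\beta)u(t)\|^2+q_m(u(t)).
\]
The space $H$ is the orthogonal sum of its $G$-isotypic components $H_\varpi$,
which we call \emph{sectors}. On $H_\varpi$ the operator $\Delta_G=-\sum X_i^2$ is
a constant $\ell^2$, with $\ell=\ell(\varpi)\ge0$. There are $O(r^{\dim G})$
sectors with $\ell\le r$, $r\ge1$. A \emph{growing mode} is a non-zero finite
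energy solution $e^{-i\omega t}u(x)$ of \eqref{KG} with $u$ in some sector and
$\Im\omega>0$. We say that \eqref{KG} is \emph{mode stable} if it has none.

\medskip
\noindent{\bf Notational conventions.}
Norms and inner products without subscript are those of $H$, and $|\cdot|$ applied
to a set is Lebesgue measure. Positive constants $c,C$ never depend on the sector.
We write $O(\ell^{-\infty})$ for a quantity which is $O(\ell^{-k})$ for every $k$.
For $s>0$, $g_s$ is the metric \eqref{METRIC} with $\beta$ replaced by $s\beta$. In
the circular case the sectors are the spaces of functions $v(x)e^{i\ell\phi}$. By
complex conjugation we need only consider $\ell\ge0$.

\section{Statement of results}

The first result is the converse to the criterion of Hawking and Reall. For a
circular spacetime put
\[
F(a)=\sup_{Q}\,N^{-2}\big((a-\Omega)^2-R^{-2}\big).
\]
This function is finite, convex, and tends to infinity with $|a|$. Condition
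\eqref{HR} fails exactly when $\min F>0$.

\begin{theo}\label{CRITERION}
A circular spacetime is mode stable for all masses if and only if it satisfies
\eqref{HR}. More precisely, if \eqref{HR} fails and $\nu=(\min F)^{1/2}$, then for
all large $\ell$ there are $m_\ell,\varepsilon_\ell>0$, with $m_\ell/\ell\to\nu$,
such that the sector $\ell$ has a growing mode for
$m_\ell-\varepsilon_\ell<m<m_\ell$ and has none for $m\ge m_\ell$.
\end{theo}

The unstable masses are nevertheless rare, however large the ergoregion may be.

\begin{theo}\label{RARE}
Let $(M,g)$ be confined, and let $\ucal$ be the set of masses for which \eqref{KG}
has a growing mode.
\begin{enumerate}
\item $|\ucal\cap[r,\infty)|=O(r^{-k})$ as $r\to\infty$, for every $k$.
\item The set of masses with infinitely many independent growing modes has
Hausdorff dimension zero.
\item Let $2k\ge n+\dim G+3$. For almost every $m\notin\ucal$ there is a constant
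$C$ such that all solutions of \eqref{KG} satisfy
\[
\sup_{t\in\R}\ecal[u](t)\le C\,\ecal[(1+\Delta_G)^ku](0).
\]
\end{enumerate}
Statements (2) and (3) also hold for the family $g_s$, with $m\ge0$ fixed and with
$s$ as the parameter in place of $m$.
\end{theo}

We next fix the mass, which may be zero, and vary the metric.

\begin{theo}\label{GENERIC}
Fix $m\ge0$ and the data $h,N$ of a circular spacetime. Among the rotation laws
which violate \eqref{HR}, with the $C^\infty$ topology, those with a growing mode
form an open dense set. Those with infinitely many independent growing modes form
a residual set.
\end{theo}

If $\Omega$ is not constant, then $g_s$ satisfies \eqref{HR} exactly for
$s\le s_*$, where
\[
s_*^{-1}=\min_a\max_{\overline\Sigma}R|a-\Omega|.
\]

\begin{theo}\label{CANTOR}
Let $(M,g)$ be circular with $\Omega$ not constant, and fix $m\ge0$. Let $\ucal'$
be the set of $s$ for which $g_s$ has a growing mode.
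\begin{enumerate}
\item $|\ucal'\cap[s_*,s_*+\delta]|=O(\delta^k)$ as $\delta\to0$, for every $k$.
\item If $n=2$ and the axis is not empty, then $\ucal'$ is open and dense in
$(s_*,\infty)$.
\end{enumerate}
\end{theo}

Thus there are spacetimes violating \eqref{HR} on which the massless wave equation
satisfies the bound of Theorem \ref{RARE}(3). The theorems of \cite{M18,GHIW16}
therefore have no unconditional analogue in the confined case. In the situation of
(2), the mode stable values $s>s_*$ form a nowhere dense set of positive measure.

A spacelike circle factor of radius $\varrho$ makes all the masses $k/\varrho$,
$k\in\mathbb N$, present at once. This gives dense instability in every dimension
without perturbing $g$.

\begin{cor}\label{KK}
Let $(M,g)$ be circular and violate \eqref{HR}. The wave equation of the product
$M\times(\R/2\pi\varrho\mathbb Z)$ has a growing mode for an open dense set of
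radii $\varrho$. For almost every $\varrho$ it has only finitely many independent
growing modes with non-zero momentum along the circle.
\end{cor}

\subsection{Relation to earlier work}
Complex frequencies arise here from collisions of real frequencies of opposite
signature. This mechanism goes back to Schiff, Snyder and Weinberg \cite{SSW40} and
to Krein \cite{K50}. Papaloizou and Pringle \cite{PP84} used it at large azimuthal
number for gas tori. The resulting `instability bubbles' have been computed for
trapped condensates by Giacomelli and Carusotto \cite{GC20}. Growing Klein-Gordon
modes on Kerr and Kerr-AdS were constructed in \cite{SR14,D17}, where the
instability is driven by the horizon.

In Theorem \ref{CRITERION} the mass is a semi-classical parameter and
$(m,\ell,\omega)$ tends to infinity along a ray. This scaling, and the realization
of the mass as a momentum along a circle factor, are used by Strohmaier and Zelditch
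\cite{SZ21} for timelike Killing fields, where all frequencies are real. Removing a
small set of resonant parameters, as in Theorem \ref{RARE}, is a standard device of
KAM theory.

Our results concern scalar test fields. We do not treat gravitational
perturbations, nor spacetimes with a single Killing field such as the
four-dimensional geons. For the five-dimensional geons only Theorem \ref{RARE}
applies.

\subsection{Organization}
Section \ref{PENCIL} reduces \eqref{KG} to a quadratic pencil in each sector.
Theorem \ref{CRITERION} is proved in Section \ref{CRITSECT}. In Section \ref{WELLS}
we show that a growing mode requires an almost exact resonance, and in Section
\ref{RARESECT} we deduce Theorem \ref{RARE} and Corollary \ref{KK}. Theorems
\ref{GENERIC} and \ref{CANTOR} are proved in Section \ref{DENSESECT}. Section
\ref{EXAMPLE} specializes the results to a rotating two-sphere.

\section{The quadratic pencil}\label{PENCIL}

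Put $B=-i\beta$. On the trivial sector $B=0$, the energy $\ecal$ is conserved and
there is no growing mode. From now on all sectors are non-trivial, so
$\ell\ge c>0$. In the circular case $B$ is multiplication by $\ell\Omega$.

\begin{lem}\label{BASIC}
The forms $q_m$ have a common domain $V$, and $A_0$ has at most
$C(1+\Lambda)^{n/2}$ eigenvalues $\le\Lambda$. On $V_\varpi=V\cap H_\varpi$ the
operator $B$ is symmetric, and for some constant $b$,
\begin{equation}\label{BOUNDS}
q_0(u)\ge c\ell^2\|u\|^2,\qquad\|Bu\|\le b\ell\|u\|,\qquad
q_m(Bu)\le C\ell^2q_m(u).
\end{equation}
Give $V_\varpi$ the norm $\|u\|_V=q_0(u)^{1/2}$. For $|\vartheta|\le1$, the
operators $e^{i\vartheta B}:V_\varpi\to V_\varpi$ and each $\vartheta$-derivative of
$e^{i\vartheta B}A_0e^{-i\vartheta B}:V_\varpi\to V_\varpi^*$ are bounded uniformly
in $\varpi$.
\end{lem}

\begin{proof}
The first sentence is standard if $N$ is smooth on $\overline\Sigma$. If
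$N=1/\rho$, write $u=\rho^jv$ with $j=(n-1)/2$. Then
$\|u\|=\|v\|_{L^2(d\mathrm{Vol}_h)}$, and integration by parts gives
\[
q_0(u)=\int|dv|^2+\Big(j(j+1)\frac{|d\rho|^2}{\rho^2}
-j\frac{\operatorname{div}\nabla\rho}{\rho}\Big)|v|^2\,d\mathrm{Vol}_h .
\]
The bracket is at least $c\rho^{-2}-C$. Hence $q_0(u)+C\|u\|^2$ controls
$\|Nu\|^2$, and the eigenvalue bound follows from the one for the Dirichlet
Laplacian of $h$.

The first two inequalities in \eqref{BOUNDS} follow from
$\ell^2\|u\|^2=\sum\|X_iu\|^2$. For the third, note that
$d(\beta u)=\mathcal L_\beta du$, and that
$\mathcal L_\beta-\sum f_i\mathcal L_{X_i}$ acts on one-forms as a bounded
endomorphism built from $\nabla\beta-\sum f_i\nabla X_i$. Then use
$\sum q_m(X_iu)=\ell^2q_m(u)$.

Finally, $e^{i\vartheta B}$ is pullback by the flow of $\beta$, which preserves
$d\mu$ and $N$. So it transforms $q_0$ into the same form with $h$ replaced by a
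smooth family of metrics on $\overline\Sigma$.
\end{proof}

With $\kappa=s^{-2}$, a rescaling of time turns the equation for $g_s$ into
$(\partial_t+\beta)^2u+\kappa A_mu=0$. Its frequencies in a sector are the
\emph{roots} of
\[
P(\omega)=\kappa A_m-(\omega-B)^2,
\]
that is, the $\omega$ with $\ker P(\omega)\ne0$. We always keep $\kappa$ in a
compact subset of $(0,\infty)$. For $U=(u,p)$ with $p=i(\partial_t+\beta)u$, the
equation reads $i\partial_tU=LU$ on $X=V_\varpi\oplus H_\varpi$, where
\[
L=\begin{pmatrix}B&1\\ \kappa A_m&B\end{pmatrix},\qquad
\|U\|_X^2=\kappa q_m(u)+\|p\|^2 .
\]
By \eqref{BOUNDS}, $L$ is a bounded perturbation of a self-adjoint operator with
compact resolvent. Moreover,
\begin{equation}\label{RES}
(L-\omega)^{-1}(f_0,f_1)=(u,f_0+(\omega-B)u),\qquad
u=P(\omega)^{-1}\big(f_1+(\omega-B)f_0\big).
\end{equation}
So the roots are the eigenvalues of $L$ and form a discrete set. This set is
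symmetric under conjugation, since $P(\bar\omega)=P(\omega)^*$. Having a non-real
root is an open condition on $m$, on $\kappa$, and on $\Omega$ in the circular
case.

If $P(\omega)u=0$, $\|u\|=1$ and $\omega\notin\R$, then the imaginary and real
parts of $\langle P(\omega)u,u\rangle=0$ give
\begin{equation}\label{NEUTRAL}
\langle(\Re\omega-B)u,u\rangle=0,\qquad
\kappa q_m(u)+(\Im\omega)^2=\|(\Re\omega-B)u\|^2 .
\end{equation}
Hence $|\Re\omega|\le b\ell$, and $|\Im\omega|$, $m$ and $\|u\|_V$ are at most
$C\ell$. In particular each sector has only finitely many non-real roots.

\begin{lem}\label{POS}
If $P(\lambda)\ge0$ for some real $\lambda$, then all roots are real.
\end{lem}

\begin{proof}
For $u\ne0$, $\langle P(\omega)u,u\rangle$ is a real quadratic polynomial in
$\omega$ with negative leading coefficient, and it is non-negative at $\lambda$.
\end{proof}

\subsection{Eigenvalue branches}\label{BRANCHES}
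We consider two kinds of families, with a parameter $y$ and an operator $S\ge c>0$:
\[
\text{(I)}\quad\kappa=1,\ y=m^2,\ S=N^2;\qquad\qquad
\text{(II)}\quad m\text{ fixed},\ y=\kappa,\ S=A_m .
\]
In both cases $P(\omega)=S^{1/2}(y-T(\omega))S^{1/2}$ in the sense of forms, with
$T(\omega)$ independent of $y$. In case (II),
$T(\omega)=S^{-1/2}(\omega-B)^2S^{-1/2}$ is compact. In case (I),
\[
T(\omega)=N^{-1}(\omega-B)^2N^{-1}-N^{-1}A_0N^{-1},
\]
and the first term is bounded and form-compact relative to the second. So for real
$\omega$, $T(\omega)$ is self-adjoint with discrete spectrum in $(0,\infty)$.

Let $\omega_1$ be a real root for the value $y_1>0$. By Rellich's theorem
\cite[Chapter VII]{Kato}, for $\omega$ near $\omega_1$ the eigenvalues of
$T(\omega)$ near $y_1$ are finitely many holomorphic functions $\tau_j(\omega)$.
They have holomorphic rank one eigenprojections, which are orthogonal for real
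$\omega$. No $\tau_j$ is constant, because the roots are discrete. The slopes
$\tau_j'(\omega_1)$ are the eigenvalues, relative to $\langle Su,u\rangle$, of the
\emph{Krein form}
\[
u\mapsto2\langle(\omega_1-B)u,u\rangle\quad\text{on }\ker P(\omega_1).
\]

\begin{lem}\label{FOLD}
If $\tau_j'(\omega_1)=0$ for some $j$, then there is a non-real root for all $y$
close to $y_1$ on at least one side of $y_1$. If $\tau_j$ has a local minimum at
$\omega_1$, this holds on the side $y<y_1$.
\end{lem}

\begin{proof}
We have $\tau_j-y_1=c_j\zeta^r$ with $r\ge2$ and $c_j\ne0$, where $\zeta$ is a
holomorphic coordinate near $\omega_1$ which is real exactly on $\R$. If
$(y-y_1)/c_j<0$, the equation $c_j\zeta^r=y-y_1$ has a non-real solution.
\end{proof}

\section{Proof of Theorem \ref{CRITERION}}\label{CRITSECT}

For $u=ve^{i\ell\phi}$ we have $|du|^2=|dv|^2+\ell^2R^{-2}|v|^2$. So \eqref{HR}
implies $P(\ell a)\ge0$ for every $m$, and Lemma \ref{POS} gives mode stability.

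Suppose that \eqref{HR} fails, and use the family (I). The top of the spectrum of
$T(\omega)$ is
\[
\tau(\omega)=\sup_{v}\frac{\int\big(((\omega-\ell\Omega)^2-\ell^2R^{-2})|v|^2
-|dv|^2\big)d\mu}{\int N^2|v|^2\,d\mu}.
\]
The functions $ve^{i\ell\phi}$ with $v\in C_0^\infty(Q)$ are dense in $V_\varpi$,
since the axis has zero capacity. The function $\tau$ is convex, and it is monotone
on each side of $\ell J$, where $J=[\min\Omega,\max\Omega]$. It therefore attains
its minimum at some $\omega_\ell\in\ell J$. Evidently
$\tau(\ell a)\le\ell^2F(a)$, so $\tau(\omega_\ell)\le\nu^2\ell^2$.

Let $0<\nu'<\nu$. For each $a\in J$ there is $v\in C_0^\infty(Q)$ with
\[
\int\big((a-\Omega)^2-R^{-2}-\nu'^2N^2\big)|v|^2d\mu>0,
\]
and the inequality persists for nearby $a$. By compactness finitely many $v$
suffice, with a uniform positive lower bound. Their gradient terms are $O(1)$, so
$\tau(\omega_\ell)\ge\nu'^2\ell^2$ for large $\ell$. Thus
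$m_\ell=\tau(\omega_\ell)^{1/2}$ satisfies $m_\ell/\ell\to\nu$. For $m\ge m_\ell$
we have $P(\omega_\ell)\ge0$, and all roots are real.

Since $m_\ell^2>0$, it is an isolated eigenvalue of $T(\omega_\ell)$. We claim that
it is simple. If $v$ is a real maximizer of the quotient above, then so is $|v|$.
Hence $|v|$ solves an elliptic equation on the connected manifold $Q$ and is
positive by Harnack's inequality. Real maximizers therefore never vanish on $Q$,
which proves simplicity. So $\tau$ coincides near $\omega_\ell$ with one branch
$\tau_j$, and this branch has a minimum there. Lemma \ref{FOLD} gives a non-real
root for all $m<m_\ell$ close to $m_\ell$. \qed

\section{Growing modes and resonances}\label{WELLS}

In this section $(M,g)$ is any confined spacetime. We show that a growing mode
splits into two almost uncoupled parts, on which $\Re\omega-B$ has opposite signs.

Fix $0<d<1/10$ such that $\kappa q_0(u)\ge100d^2\ell^2\|u\|^2$ in all sectors. Fix
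a finite set of points $\alpha\in[-b,b]$ such that the intervals
$[\alpha-d,\alpha+d]$ cover $[-b,b]$. For each $\alpha$ define
\[
B_+=\min(B,\ell(\alpha-2d)),\qquad B_-=\max(B,\ell(\alpha+2d)),\qquad
P_\pm(a)=\kappa A_m-(\ell a-B_\pm)^2 .
\]

\begin{lem}\label{TWOWELLS}
Let $\omega$ be a non-real root, put $a=\Re\omega/\ell$, and choose $\alpha$ with
$|a-\alpha|\le d$. Then $\Im\omega=O(\ell^{-\infty})$, and each of $P_+(a)$ and
$P_-(a)$ has an eigenvalue which is $O(\ell^{-\infty})$. The estimates are uniform
in $m\ge0$ and $\kappa$.
\end{lem}

\begin{proof}
We may assume that $\ell$ is large. Fix $\psi\in C_0^\infty(-1,1)$ with $\psi=1$
near $0$. For $f\in C_0^\infty(\R)$ put
\[
\Op(f)=\frac1{2\pi}\int\hat f(\sigma)\,\psi(\sigma/\ell)\,
e^{i\sigma B/\ell}\,d\sigma .
\]
This operator commutes with $B$ and $N$. It is uniformly bounded on $V_\varpi$, and
it equals $f(B/\ell)+O(\ell^{-\infty})$ on $H_\varpi$. Expand
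$e^{i\vartheta B}A_0e^{-i\vartheta B}$ by Taylor's formula at $\vartheta=0$ and use
Lemma \ref{BASIC}. For every $k$ this gives
\begin{equation}\label{COMM}
[\Op(f),A_0]=\sum_{1\le j<k}\ell^{-j}C_j\Op(f^{(j)})+O(\ell^{-k})
\end{equation}
as maps $V_\varpi\to V_\varpi^*$, with uniformly bounded
$C_j:V_\varpi\to V_\varpi^*$.

Let $P(\omega)u=0$ and $\|u\|=1$, so that $\|u\|_V\le C\ell$. Let $\mathcal F$ be
the set of $f\in C_0^\infty(\R)$ with
$\supp f\cap[-b,b]\subset(\alpha-4d,\alpha+4d)$. It is closed under
differentiation. For $f\in\mathcal F$ and $v=\Op(f)u$ we have
\[
\|(\ell a-B)v\|^2\le25d^2\ell^2\|v\|^2+O(\ell^{-\infty}),
\]
and therefore
\[
\Re\langle P(\omega)v,v\rangle\ge\tfrac34\kappa\|v\|_V^2-O(\ell^{-\infty}).
\]
On the other hand $P(\omega)v=\kappa[A_0,\Op(f)]u$. So \eqref{COMM} gives
\[
\|\Op(f)u\|_V\le C\sum_{1\le j<k}\ell^{-j}\|\Op(f^{(j)})u\|_V+O(\ell^{1-k}).
\]
Starting from the bound $O(\ell)$ for all $f\in\mathcal F$, each application of this
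inequality gains a factor $\ell^{-1}$. Hence
\begin{equation}\label{GAP}
\|\Op(f)u\|_V=O(\ell^{-\infty}),\qquad f\in\mathcal F .
\end{equation}

Choose $\chi_+\in C_0^\infty(-\infty,\alpha-2d)$ equal to $1$ on
$[-b-1,\alpha-3d]$, and $\chi_-\in C_0^\infty(\alpha+2d,\infty)$ equal to $1$ on
$[\alpha+3d,b+1]$. Put $u_\pm=\Op(\chi_\pm)u$. Since $\chi_\pm'\in\mathcal F$,
\eqref{COMM} and \eqref{GAP} show that
\begin{equation}\label{QUASI}
\|P(\omega)u_\pm\|_{V^*}=O(\ell^{-\infty}),\qquad
\|u-u_+-u_-\|=O(\ell^{-\infty}).
\end{equation}
Up to $O(\ell^{-\infty})$, the vectors $u_\pm$ lie in the spectral subspaces of $B$
on which $d\le\pm(a-B/\ell)\le2b$. The first identity in \eqref{NEUTRAL} therefore
forces both $\|u_+\|\ge c$ and $\|u_-\|\ge c$. Now
\[
\Im\langle P(\omega)u_+,u_+\rangle=-2\,\Im\omega\,\langle(\ell a-B)u_+,u_+\rangle,
\]
so \eqref{QUASI} gives $\Im\omega=O(\ell^{-\infty})$.

We may thus replace $\omega$ by $\ell a$ and $B$ by $B_\pm$ in the first estimate of
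\eqref{QUASI}. For $\Lambda=C\ell^2$ with $C$ large we have
$P_\pm(a)+\Lambda\ge\kappa A_0$. Consequently
\[
\|(P_\pm(a)+\Lambda)^{-1/2}P_\pm(a)u_\pm\|=O(\ell^{-\infty}).
\]
Since $\|u_\pm\|\ge c$, the spectral theorem gives the required eigenvalues.
\end{proof}

\begin{lem}\label{COVER}
In either family (I) or (II), let $\ucal_\varpi$ be the set of $y$ for which the
sector $\varpi$ has a non-real root. For every $k$, this set is covered by
$C\ell^{2n}$ intervals of length $C_k\ell^{-k}$.
\end{lem}

\begin{proof}
Let $\lambda_j^\pm(a,y)$ be the eigenvalues of $P_\pm(a)$ in increasing order, for
$|a-\alpha|\le d$. By min-max they increase in $y$ at a rate at least $c$. Since
$\pm(\ell a-B_\pm)\ge0$, the $\lambda_j^+$ are non-increasing in $a$ and the
$\lambda_j^-$ are non-decreasing in $a$. By Lemma \ref{BASIC}, they can be close to
zero only for $j\le C\ell^n$.

Fix $\alpha,i,j$ and put $\epsilon=C_k\ell^{-k}$. Suppose that
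$|\lambda_i^+|,|\lambda_j^-|\le\epsilon$ both at $(a,y)$ and at $(a',y')$, with
$y<y'$. If $a'\le a$, then $\lambda_i^+(a',y')\ge\lambda_i^+(a,y)+c(y'-y)$. If
$a'\ge a$, the same inequality holds for $\lambda_j^-$. In either case
$y'-y\le2\epsilon/c$. So each of the $C\ell^{2n}$ triples $(\alpha,i,j)$ accounts
for a set of values $y$ of diameter at most $2\epsilon/c$. By Lemma \ref{TWOWELLS}
these sets cover $\ucal_\varpi$.
\end{proof}

\section{Proof of Theorem \ref{RARE}}\label{RARESECT}

By \eqref{NEUTRAL}, only sectors with $\ell\ge cm$ can have a growing mode. Summing
Lemma \ref{COVER} over these sectors proves (1). A parameter with infinitely many
independent growing modes lies in infinitely many $\ucal_\varpi$. For each
$\delta>0$ the sum $\sum_\varpi\ell^{2n-k\delta}$ converges when $k$ is large. This
proves (2) for both families. It remains to prove (3).

Let $y$ range over a compact interval $Y\subset(0,\infty)$. Let $K>b$ be a constant,
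to be fixed in Section \ref{HIGH} independently of $y\in Y$ and of the sector. When
all roots are real, write $X=X_0\oplus X_1$. Here $X_0$ is the Riesz subspace of $L$
for the roots in $[-K\ell,K\ell]$, and $X_1$ is the complementary spectral subspace.

\subsection{Frequencies of order $\ell$}
Put
\[
W_\varpi(y)=\sum|\tau_j'(\omega)|^{-1},
\]
where the sum is over the roots $\omega\in[-K\ell,K\ell]$ and over the branches with
$\tau_j(\omega)=y$. The change of variables $y=\tau_j(\omega)$ on each branch gives
\[
\int_YW_\varpi(y)\,dy=\int_{-K\ell}^{K\ell}
\#\{\text{eigenvalues of }T(\omega)\text{ in }Y\}\,d\omega\le C\ell^{n+1}.
\]
For the inequality we used that the integrand is at most the number of non-positive
eigenvalues of $P(\omega)$ at $y=\min Y$, which is $O(\ell^n)$. It follows that
$\sum_\varpi\ell^{-n-\dim G-2}W_\varpi(y)$ is finite for almost every $y$. The
critical values of the branches form a countable set, which we also exclude.

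Fix such a $y$, and assume that all roots in all sectors are real. Since
$P(\omega)^{-1}=S^{-1/2}(y-T(\omega))^{-1}S^{-1/2}$, the poles of $P^{-1}$ in
$[-K\ell,K\ell]$ are simple. The norms of their residues add up to at most
$CW_\varpi(y)$. By \eqref{RES}, $L$ is diagonalizable on $X_0$. An eigenvector
$(u,(\omega-B)u)$ in $X_0$ has norm at most $C\ell\|u\|$. So by \eqref{RES} and
\eqref{BOUNDS} the Riesz projections $\Pi_\omega$ satisfy
\begin{equation}\label{PROJ}
\sum_{|\omega|\le K\ell}\|\Pi_\omega\|\le C\ell\,W_\varpi(y)
\le C(y)\,\ell^{n+\dim G+3}.
\end{equation}

\subsection{Large frequencies}\label{HIGH}
Choose $\lambda\in[-b\ell,b\ell]$ which is not a root, and put
\[
E(U)=\|p+(B-\lambda)u\|^2+\langle P(\lambda)u,u\rangle .
\]
This is a bounded non-degenerate form on $X$ with finite negative index $\varkappa$,
so $(X,E)$ is a Pontryagin space. We have $E(U,U')=[(L-\lambda)U,U']$, where
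$[U,U']=\langle u,p'\rangle+\langle p,u'\rangle$, and $L$ is symmetric for
$[\cdot,\cdot]$. Hence $L$ is $E$-self-adjoint, $E$ is conserved, and $X_0$ and $X_1$
are $E$-orthogonal. For an eigenvector with frequency $|\omega|>b\ell$,
\[
E(U)=2(\omega-\lambda)\langle(\omega-B)u,u\rangle>0 .
\]
Pontryagin's theorem \cite{P44} states that a self-adjoint operator in such a space
has an invariant subspace of dimension $\varkappa$ on which $E\le0$. By the last
formula this subspace lies in $X_0$. No subspace of larger dimension has $E\le0$, so
$E$ is positive definite on $X_1$. Thus $(X_1,E)$ is a Hilbert space, with an
orthogonal basis of eigenvectors of $L$.

Let $U(t)$ be a finite sum of such eigenmodes, and put $Z=\sup_t\|U(t)\|_X^2$. By
\eqref{BOUNDS}, $\|\partial_tu\|=\|p+Bu\|\le C\|U\|_X$. Bohr's inequality \cite{B35}
says that $\sup|f|\le\frac{\pi}{2\Lambda}\sup|f'|$ for a trigonometric sum with no
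frequencies in $(-\Lambda,\Lambda)$. Applied to the components of $u(t)$, it gives
$\ell^2\|u(t)\|^2\le CK^{-2}Z$. From the definition of $E$,
\[
\|U\|_X^2\le2E(U)+4\|(B-\lambda)u\|^2\le2E(U)+16b^2\ell^2\|u\|^2 .
\]
So $Z\le2E+CK^{-2}Z$, with $C$ independent of $K$. Fix $K$ so that $CK^{-2}\le1/2$.
Then $Z\le4E\le C\|U(0)\|_X^2$, and by density $e^{-itL}$ is bounded on $X_1$
uniformly in $t$ and in the sector.

Together with \eqref{PROJ} this gives $\|e^{-itL}\|\le C(y)\ell^{n+\dim G+3}$. The
sectors are orthogonal for $\ecal$, and summing over them proves (3). \qed

\subsection{Proof of Corollary \ref{KK}}
The Fourier mode $k$ along the circle solves \eqref{KG} with $m=|k|/\varrho$. By
Theorem \ref{CRITERION}, $\ucal$ contains open intervals around arbitrarily large
masses $m$. The corresponding radii $k/m$, $k\in\mathbb N$, have spacing $1/m$. So
the unstable radii contain an open dense set.

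By Theorem \ref{RARE}(1), the measures of the sets
$\{\varrho\in Y:k/\varrho\in\ucal\}$ are summable in $k$, for each compact
$Y\subset(0,\infty)$. So for almost every $\varrho$ only finitely many $k$
contribute. By Theorem \ref{RARE}(2), each $k\ne0$ contributes finitely many modes
for almost every $\varrho$. \qed

\section{Proof of Theorems \ref{GENERIC} and \ref{CANTOR}}\label{DENSESECT}

In this section the spacetime is circular, $m\ge0$ is fixed, and we use the family
(II). We first show that collisions occur in every interval of rotation speeds.

\begin{lem}\label{COLLIDE}
Let $0<\kappa_1<\kappa_2<s_*^{-2}$. For every large $\ell$ there are
$\kappa\in(\kappa_1,\kappa_2)$ and a real root $\omega_1$ whose Krein form is not
definite.
\end{lem}

\begin{proof}
Fix $\kappa_0\in(\kappa_1,\kappa_2)$. Condition \eqref{HR} fails for
$s=\kappa_0^{-1/2}$. So for each $a\in J=[\min\Omega,\max\Omega]$ there are
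$x_0\in Q$ and $\xi\in T^*_{x_0}Q$ with
\[
\kappa_0\big(|\xi|^2+R(x_0)^{-2}\big)=(a-\Omega(x_0))^2 .
\]
By compactness of $J$, finitely many points $x_0$ suffice and $\xi$ stays bounded.
In local coordinates take
$u=\chi(\ell^{1/2}(x-x_0))e^{i\ell(\xi\cdot x+\phi)}$, with a fixed bump function
$\chi$. At $\kappa=\kappa_0$ we have $\|P(\ell a)u\|\le C\ell^{3/2}\|u\|$. Since
$S\ge c\ell^2$, the vector $w=S^{1/2}u$ satisfies
\[
\|(\kappa_0-T(\ell a))w\|\le C\ell^{-1/2}\|w\|.
\]
Hence, for large $\ell$ and every $\omega\in\ell J$, the operator $T(\omega)$ has an
eigenvalue in $(\kappa_1,\kappa_2)$.

Let $t_1(\omega)\ge t_2(\omega)\ge\cdots$ be the eigenvalues of the compact
non-negative operator $T(\omega)$. Each $t_k$ is monotone on each side of $\ell J$,
so it attains its minimum over $\R$ in $\ell J$. Let $k$ be the first index with
$\min t_k<\kappa_2$, and let $\omega_1\in\ell J$ be a minimum point of $t_k$. Then
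$t_j(\omega_1)\ge\kappa_2$ for $j<k$, and therefore
$\kappa:=t_k(\omega_1)\in(\kappa_1,\kappa_2)$. If the Krein form at
$(\omega_1,\kappa)$ were definite, all branches through this point would have slopes
of the same strict sign. Then $t_k$ could not have a minimum at $\omega_1$.
\end{proof}

\subsection{Proof of Theorem \ref{CANTOR}}
For (2), the equation $P(\omega_1)u=0$ is an ordinary differential equation with a
regular singular point on the axis. Its smooth solutions form a space of dimension
at most one. So the Krein form in Lemma \ref{COLLIDE} vanishes, and Lemma \ref{FOLD}
gives a non-real root for some parameter in $(\kappa_1,\kappa_2)$. This proves
density. Openness was noted in Section \ref{PENCIL}.

For (1), let $a_*$ minimize $\max R|a-\Omega|$, and put
$W=R^{-2}-s_*^2(a_*-\Omega)^2\ge0$. If $W$ vanished identically, then $a_*-\Omega$
would be of one sign and bounded away from zero, and $R$ would be bounded below. A
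small change of $a_*$ would then lower the maximum. So $W\not\equiv0$.

The form $\int(|dv|^2+W|v|^2)d\mu$ belongs to the operator
$A_0-s_*^2(a_*-\Omega)^2$ on the sector $\ell=1$. This operator has compact
resolvent and trivial kernel, so the form is at least $c\|v\|^2$. For $\ell\ge1$ and
$s_*\le s\le s_*+1$ it follows that
\[
s^2\langle P(\ell a_*)u,u\rangle\ge\int\big(|dv|^2+\ell^2W|v|^2\big)d\mu
-C(s-s_*)\ell^2\|v\|^2\ge\big(c-C(s-s_*)\ell^2\big)\|v\|^2 .
\]
By Lemma \ref{POS}, only sectors with $\ell\ge c\delta^{-1/2}$ contribute to
$\ucal'\cap[s_*,s_*+\delta]$. Now sum Lemma \ref{COVER} over these sectors. \qed

\subsection{Proof of Theorem \ref{GENERIC}}
The smooth invariant functions on $\overline\Sigma$ form a Fr\'echet space, in which
the rotation laws violating \eqref{HR} are an open set. Having a non-real root in a
given sector is an open condition. By Baire's theorem it suffices to prove the
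following: every $\Omega$ violating \eqref{HR} can be approximated by rotation laws
which have a non-real root in a sector with arbitrarily large $\ell$.

Apply Lemma \ref{COLLIDE}, and replace $\Omega$ by $s\Omega$ with $s$ close to $1$.
We may then assume that $\kappa=1$ and that the Krein form on
$\kcal=\ker P(\omega_1)\ne0$ is not definite. If it is degenerate, Lemma \ref{FOLD}
finishes the proof. So assume that it is non-degenerate and indefinite.

For a smooth invariant real function $\eta$ define a Hermitian form on $\kcal$ by
\[
w_\eta(u)=2\int\eta\,(\omega_1-\ell\Omega)|u|^2d\mu .
\]
The Krein form is $w_1$. Replace $\Omega$ by $\Omega+\epsilon\eta/\ell$, with
$\epsilon>0$ small, and put $\omega=\omega_1+\epsilon\zeta$. The pencil becomes
\[
P(\omega_1)-2\epsilon(\zeta-\eta)(\omega_1-\ell\Omega)+O(\epsilon^2).
\]
Its Schur complement on $\kcal$ is $-\epsilon(\zeta w_1-w_\eta+O(\epsilon))$, locally
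uniformly and holomorphically in $\zeta$. By Hurwitz's theorem it is enough to find
$\eta$ such that $\det(\zeta w_1-w_\eta)$ has a non-real zero.

Suppose that there is no such $\eta$. Then $\det$ is a hyperbolic polynomial in the
direction $w_1$ on the real vector space $\mathcal W=\{w_\eta\}$. Let
$O=\{x\in\Sigma:\ell\Omega(x)\ne\omega_1\}$ and $e_x(u)=|u(x)|^2$. A linear
functional annihilates all $w_\eta$ if and only if it annihilates all $e_x$ with
$x\in O$. So these $e_x$ span $\mathcal W$. Choose a basis $u_j$ of $\kcal$ in which
$w_1=\operatorname{diag}(\epsilon_j)$ with $\epsilon_j=\pm1$, and put
\[
\Gamma(x,x')=\sum_j\epsilon_ju_j(x)\overline{u_j(x')} .
\]
For $w=re_x+r'e_{x'}$, the non-zero roots of $\det(\zeta w_1-w)$ are the non-zero
eigenvalues of
\begin{equation}\label{MATRIX}
\begin{pmatrix}r\,\Gamma(x,x)&r\,\Gamma(x,x')\\
r'\Gamma(x',x)&r'\Gamma(x',x')\end{pmatrix}.
\end{equation}

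We claim that $\Gamma(x,x)$ does not change sign on $O$. Suppose that
$\Gamma(x,x)>0>\Gamma(x',x')$ with $x,x'\in O$. The function $\Gamma(\cdot,x)$ is a
non-zero solution of an elliptic equation on the connected manifold $\Sigma$. By
unique continuation it does not vanish on any open set. So after moving $x'$
slightly we have $\Gamma(x',x)\ne0$. Take $r=1/\Gamma(x,x)$ and
$r'=1/\Gamma(x',x')$. Then \eqref{MATRIX} has equal diagonal entries, and the product
of its off-diagonal entries is negative. Its eigenvalues are not real, which is a
contradiction.

Suppose that $\Gamma(x,x)\ge0$ on $O$; the other sign is symmetric. Then all roots of
$\det(\zeta w_1-e_x)$ are non-negative for $x\in O$. By G\aa rding's theorem
\cite{G59}, the $w\in\mathcal W$ for which all roots of $\det(\zeta w_1-w)$ are
non-negative form a closed convex cone. This cone therefore contains
\[
w=2\int(\omega_1-\ell\Omega)^2e_x\,d\mu(x).
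\]
On $\kcal$ this form equals $2q_m$, so it is positive definite. Since $w_1$ is
indefinite, $\det(\zeta w_1-w)$ has roots of both signs. This contradiction completes
the proof. \qed

\section{A differentially rotating two-sphere}\label{EXAMPLE}

A simple example is
\[
g_s=-dt^2+d\theta^2+\sin^2\theta\,(d\phi-s\cos\theta\,dt)^2
\quad\text{on }\R\times S^2 .
\]
Differentially rotating metrics of this kind are used as conformal boundaries in
\cite{MS18}. By convexity and the equatorial symmetry, the optimal frame is $a=0$.
Since $\max|\sin\theta\cos\theta|=1/2$, we have $s_*=2$. For $s>2$,
\[
\nu^2=\max_\theta\big(s^2\cos^2\theta-\sin^{-2}\theta\big)=s(s-2).
\]
So for fixed $s>2$ there are windows of unstable masses just below
$m_\ell\sim\ell\sqrt{s(s-2)}$, while the set of all unstable masses has finite
measure.

For the massless equation there is no growing mode if $s\le2$, and there is one for
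an open dense set of $s>2$. Yet the part of this set in $(2,2+\delta)$ has measure
$O(\delta^k)$ for every $k$. For almost every $s$ outside it, each smooth solution
has bounded energy for all time.

\end{document}
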